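\documentclass[final,leqno]{siamltex704}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{\textit{Remark}}
\newtheorem{example}[theorem]{\textit{Example}}
\newcommand{\veps}{\varepsilon}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Sharp Error Estimates at Every Order for Reynolds' Lubrication Expansion, and a Proof of its Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stokes flow in a periodic channel of profile $h(x)$ has an expansion in the aspect ratio $\veps$ that begins with Reynolds' approximation. Wilkening bounded its truncation error using universal constants that he computed through order 50, and gave numerical evidence that the expansion diverges. We determine how such constants grow. If $n$ is the first omitted order, the error is at most $M\veps^n$ times explicit functionals of the data, where $M\le17(n+2)!$ for every $n$ and $(M/n!)^{1/n}\to1/\lambda_*$. Here $\lambda_*\approx4.776$ is the modulus of the first Papkovich--Fadle root, and the limit is optimal. We also remove the moment $\int h^{-3}dx$ from the estimates for the stream function, velocity, and vorticity, and reduce the dependence of the pressure estimate on the gap. For analytic walls, optimal truncation gives an exponentially small error with an explicit exponent. Finally, we prove that the expansion diverges factorially whenever $h$ is a nonconstant trigonometric polynomial.
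\end{abstract}

\begin{keywords}
lubrication theory, Stokes equations, thin domain, a priori error estimates, Gevrey series, optimal truncation
\end{keywords}

\begin{AMS}
76D08, 35C20, 41A80, 40G10
\end{AMS}

\section{Introduction}

Lubrication theory replaces the Stokes equations in a narrow gap by an equation along the gap. When the walls are not nearly parallel, it is natural to add corrections in powers of the aspect ratio $\veps$. One then needs to know how many corrections are useful, what accuracy they can reach, and how the answers change as the gap closes. These questions call for estimates that are uniform both in the geometry and in the order of truncation.

\subsection{Previous work}

Convergence of the Stokes solution to Reynolds' approximation was proved in 1983 by Cimatti \cite{C} in two dimensions and in 1986 by Bayada and Chambat \cite{BC} in three. In 1990, Nazarov \cite{N} justified the corrections of any fixed order, with unspecified constants.

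The closest work to ours is Wilkening's paper \cite{W} of 2007. He considers a periodic channel $0<y<h(x)$, with $0<h_0\le h\le1$, whose walls slide at speeds $V_0$ and $V_1$. Write $|V|=|V_0|+|V_1|$ and
\[
I_m=\int_0^1h^{-m}\,dx,\qquad
r_k^{-1}=\max_{1\le\ell\le2k+2}\Big\|\frac{h^{\ell-1}\partial_x^\ell h}{\ell!}\Big\|_\infty^{1/\ell}.
\]
For $\veps\le r_0/3$, his main result \cite[Theorem 4.11]{W} bounds the errors in the stream function, velocity, and vorticity, truncated at order $2k$, by
\begin{equation}\label{old}
(*)=\sqrt{I_1}\,|V|\Big[1+\theta_k\frac{\veps}{r_k}\sqrt{\frac{I_3}{I_1}}\Big]\Big(\frac{\veps}{\rho_kr_k}\Big)^{2k+2}.
\end{equation}
The flux error is at most $(*)/\sqrt3$. The pressure bound rests on the inf-sup estimate of \cite{W2} and has a further factor of order $h_0^{-3/2}(r_k+r_k^{-1})^2$. The constants $\rho_k,\theta_k$ are defined by an algorithm and tabulated for $k\le25$. Wilkening observed, without proof, that $\rho_k$ seems to decay like $1/k$ and that the series seems to diverge even for a sinusoidal wall.

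Later papers justify approximations of fixed order for bodies near contact \cite{HK} and for spherical bearings \cite{BRT}, or test the first corrections against experiments and computations \cite{T,DF}. Sande et al.\ \cite{S} prove an inf-sup condition, in a weakened pressure norm, that is uniform in the aspect ratio. Exponential accuracy by optimal truncation is known in periodic homogenization \cite{KMS}. We know of no earlier proof of either of Wilkening's two observations.

\subsection{Motivation and summary}

We measure the geometry with the derivative $D=h\partial_x$. Thus $D=\partial_s$ in the coordinate $s=\int dx/h$, which for a sinusoidal gap is Sommerfeld's substitution. Define
\begin{equation}\label{tau}
\tau_\ell=\frac{D^{\ell-1}h_x}{(\ell-1)!},\qquad
\sigma_k^{-1}=\max_{1\le\ell\le2k+2}\|\tau_\ell\|_\infty^{1/\ell}.
\end{equation}
We will see that $r_k/2\le\sigma_k\le2r_k$. Let
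\[
\lambda_*=\min\{|\lambda|:\ \lambda\in\mathbb C\setminus\{0\},\ \sin^2\lambda=\lambda^2\}.
\]
These are the Papkovich--Fadle roots, and $\lambda_*\approx|4.2124+2.2507i|\approx4.776$; see \cite{Sh}.

Our main result, Theorem~\ref{main}, replaces (\ref{old}) on the larger range $\veps\le\sigma_0$ by
\[
M_k\sqrt{I_1}\,|V|\Big(\frac{\veps}{\sigma_k}\Big)^{2k+2},
\]
where
\[
M_k\le17\,(2k+4)!,\qquad M_k=\frac{(2k+2)!}{(\lambda_*+o(1))^{2k+2}}.
\]
No larger number can replace $\lambda_*$ (Theorem~\ref{sharp}). The flux bound gains a factor $I_3^{-1/2}$, and for a sinusoidal wall the pressure factor drops from $h_0^{-3/2}$ to $h_0^{-1/2}$. At the tabulated orders, where computed constants are better than our closed formula, we show that (\ref{old}) holds with the same $\rho_k$ and with $\theta_k=0$.

Two further results describe the series as a whole. If $h_x$ is holomorphic and bounded for $|\Imag s|<\sigma$, a suitable truncation has error $O(e^{-\mu\sigma/\veps})$ for any $\mu<\lambda_*$ (Theorem~\ref{expo}). On the other hand, the terms grow factorially along a subsequence for every nonconstant trigonometric polynomial $h$ and all $(V_0,V_1)\ne0$ (Theorem~\ref{div}). This includes both test geometries of \cite[\S5]{W}.

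\subsection{Outline}

Section 2 recalls the problem. In section 3, we rewrite the recursion for the corrections and bound their growth. Section 4 contains the error estimates, and section 5 the lower bounds and the proof of divergence. One lemma on Borel transforms is deferred to the appendix.

\section{Reynolds' approximation}

We use the dimensionless formulation of \cite{W}. Let $T=\mathbb R/\mathbb Z$ and $h\in C^{1,1}(T)$, with $0<h\le1$. We assume $h$ is nonconstant, since otherwise all the errors vanish. The domain $\Omega=\{x\in T,\ 0<y<h(x)\}$ has lower wall $\Gamma_0$ and upper wall $\Gamma_1$. The stream function $\psi$ determines the velocity, vorticity, and periodic pressure through
\begin{equation}\label{stokes}
\mathbf u=(u,v)=(\psi_y,-\psi_x),\quad
\omega=-\psi_{yy}-\veps^2\psi_{xx},\quad
p_x=-\omega_y,\quad p_y=\veps^2\omega_x.
\end{equation}
On $\Gamma_0$ we impose $\psi=0$ and $\psi_y=V_0$. On $\Gamma_1$ we impose $\psi=Q$ and $\psi_y=V_1(1+\veps^2h_x^2)^{-1/2}$, where the flux $Q$ is an unknown constant.

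Let $\Psi$ consist of those $\phi\in H^2(\Omega)$ that vanish on $\Gamma_0$, are constant on $\Gamma_1$, and have $\phi_y=0$ on both walls. There is a unique $\psi\in H^2(\Omega)$ that meets the boundary conditions and satisfies
\[
a_\veps(\psi,\phi):=\int_\Omega\psi_{yy}\phi_{yy}+2\veps^2\psi_{xy}\phi_{xy}+\veps^4\psi_{xx}\phi_{xx}=0\qquad(\phi\in\Psi);
\]
see \cite[Theorem 4.4]{W}. With $\|\cdot\|_0$ the norm of $L^2(\Omega)$, we put
\begin{gather*}
\|\phi\|_{1,\veps}^2=\|\phi\|_0^2+\|\phi_y\|_0^2+\|\veps\phi_x\|_0^2,\qquad
|\phi|_{2,\veps}^2=a_\veps(\phi,\phi),\\
\|\phi\|_{2,\veps}^2=\|\phi\|_{1,\veps}^2+|\phi|_{2,\veps}^2,\qquad
\|\mathbf u\|_{1,\veps}^2=\|u\|_{1,\veps}^2+\|\veps v\|_{1,\veps}^2.
\end{gather*}

Orders of the expansion, denoted $j$ or $n$, are always even, and terms of negative order are zero. The coefficients of $\psi\sim\sum\veps^n\psi^{(n)}$ and $Q\sim\sum\veps^nQ^{(n)}$ are determined uniquely by
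\begin{equation}\label{rec}
\begin{gathered}
\psi^{(n)}_{yyyy}+2\psi^{(n-2)}_{xxyy}+\psi^{(n-4)}_{xxxx}=0,\qquad
\int_0^1\psi^{(n)}_{yyy}(x,0)\,dx=0,\\
(\psi^{(n)},\psi^{(n)}_y)\big|_{\Gamma_0}=(0,\delta_{n0}V_0),\qquad
(\psi^{(n)},\psi^{(n)}_y)\big|_{\Gamma_1}=\Big(Q^{(n)},V_1\tbinom{-1/2}{n/2}h_x^n\Big).
\end{gathered}
\end{equation}
Reynolds' approximation is $\psi^{(0)}$. The other variables are expanded by matching powers in (\ref{stokes}), with every pressure normalized to have mean zero on $\Omega$. We write
\[
\psi_\err^{(2k)}=\psi-\sum_{j\le2k}\veps^j\psi^{(j)},
\]
and likewise for $Q$, $\mathbf u$, $\omega$, and $p$.

\section{Higher order corrections}

\subsection{Algebraic structure of the recursion}

We need a variant of the structure theorem \cite[Theorem 3.3]{W}. The new feature is that the wall conditions are imposed by an orthogonal projection, so they cost nothing in norm.

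Put $\eta=y/h$, and let $D$ act at fixed $\eta$. Give $\tau_\ell$ weight $\ell$. For each integer $r\ge0$, let $\mathcal E_r$ be the space of expressions $w=\sum_\nu f_\nu(\eta)\tau^\nu$, where $f_\nu\in L^2(0,1)$ and $\tau^\nu$ runs over the monomials of weight $r$ in the symbols $\tau_\ell$. Fix $K\ge1$ and set
\[
\|w\|=\sum_\nu K^{|\nu|}\|f_\nu\|_{L^2(0,1)},
\]
where $|\nu|$ is the number of factors in $\tau^\nu$. Since $D\tau_\ell=\ell\tau_{\ell+1}$,
\begin{equation}\label{Dnorm}
\|Dw\|\le r\|w\|,\qquad\|\tau_1w\|=K\|w\|\qquad(w\in\mathcal E_r).
\end{equation}
Suppose the wall satisfies
\begin{equation}\label{hyp}
\|\tau_\ell\|_\infty\le K\sigma^{-\ell}\qquad(1\le\ell\le n).
\end{equation}
Then, for $w\in\mathcal E_r$ with $r\le n$,
\begin{equation}\label{eval}
\|w(x,\cdot)\|_{L^2(0,1)}\le\sigma^{-r}\|w\|,\qquad
\|h^{-m}w\|_0\le\sqrt{I_{2m-1}}\,\sigma^{-r}\|w\|.
\end{equation}
For $n=2k+2$, condition (\ref{hyp}) holds with $K=1$ and $\sigma=\sigma_k$.

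\begin{remark}\upshape
The quantities $t_\ell=h^{\ell-1}\partial_x^\ell h/\ell!$ satisfy $t_1=\tau_1$ and $Dt_\ell=(\ell+1)t_{\ell+1}+(\ell-1)t_1t_\ell$. By induction, $\tau_\ell$ is a polynomial of weight $\ell$ in the $t$'s whose coefficients have absolute sum at most $2^{\ell-1}$. Solving the same identity for $t_{\ell+1}$ gives this statement with the roles reversed. Hence $r_k/2\le\sigma_k\le2r_k$. Since $\tau_2=2t_2$, we also have $\sigma_0\ge r_0/\sqrt2$.
\end{remark}

Let $\VV f(\eta)=\int_0^\eta f$ be the Volterra operator, which has norm $2/\pi$ on $L^2(0,1)$. Let $\Pi$ be the orthogonal projection onto affine functions of $\eta$, and $\Pi^\perp=I-\Pi$. On functions of $(x,y)$, define $Sf=\partial_x\int_0^yf\,dy'$. The chain rule gives
\[
S(h^{-m}w)=h^{-m}S_mw,\qquad
S_m=\VV D-\tau_1\big(\eta+(m-1)\VV\big):\ \mathcal E_r\to\mathcal E_{r+1}.
\]
Consider the recursion
\begin{equation}\label{wrec}
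w_n=d_n-\Pi^\perp(2S_m^2w_{n-2}+S_m^4w_{n-4}).
\end{equation}
Let $A_n,B_n\in\mathcal E_n$ be its solutions for the following data:
\[
\begin{aligned}
A_n:&\quad m=1,\quad d_n=\delta_{n0}V_0(6\eta-4)+V_1\tbinom{-1/2}{n/2}\tau_1^n(6\eta-2),\\
B_n:&\quad m=2,\quad d_n=\delta_{n0}(6-12\eta).
\end{aligned}
\]
The operator $S_m$ raises each power of $\eta$ by one, so $A_n$ and $B_n$ have degree at most $n+1$ in $\eta$. Write $A_n'$ and $B_n'$ for their $\eta$-derivatives at $\eta=0$.

\begin{theorem}\label{struc}
The solution of (\ref{rec}) satisfies
\begin{align}
\psi^{(n)}_{yy}&=h^{-1}A_n+h^{-2}\sum_{j\le n}Q^{(j)}B_{n-j},\label{psiform}\\
12I_3Q^{(n)}&=\int_0^1\frac{A_n'}{h^2}\,dx+\sum_{j<n}Q^{(j)}\int_0^1\frac{B'_{n-j}}{h^3}\,dx.\label{Qform}
\end{align}
Moreover, $\psi^{(n)}_{xx}=S^2\psi^{(n)}_{yy}$, and
\begin{equation}\label{affine}
\psi^{(n)}_{yy}+2S^2\psi^{(n-2)}_{yy}+S^4\psi^{(n-4)}_{yy}
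\quad\text{is affine in $y$, with slope }\psi^{(n)}_{yyy}(x,0).
\end{equation}
\end{theorem}

\begin{proof}
Define $Q^{(n)}$ by (\ref{Qform}), and define $\psi^{(n)}$ by (\ref{psiform}) and the conditions on $\Gamma_0$. Those conditions give $\psi^{(n)}_{xx}=S^2\psi^{(n)}_{yy}$. By (\ref{wrec}),
\begin{equation}\label{waff}
w_n+2S_m^2w_{n-2}+S_m^4w_{n-4}=d_n+\Pi(2S_m^2w_{n-2}+S_m^4w_{n-4}).
\end{equation}
The right side is affine in $\eta$. Its slope is $w_n'$, because the last two terms on the left are $O(\eta^2)$. This proves (\ref{affine}), and two $y$-derivatives give the differential equation in (\ref{rec}).

The values of $\psi^{(n)}_y$ and $\psi^{(n)}$ on $\Gamma_1$ involve only the integrals of $w_j$ against $1$ and $1-\eta$, which equal those of $d_j$. For $6\eta-4$, $6\eta-2$, and $6-12\eta$, these pairs of integrals are $(-1,-1)$, $(1,0)$, and $(0,1)$. The conditions on $\Gamma_1$ follow. Since $B_0'=-12$, equation (\ref{Qform}) is the integral condition in (\ref{rec}).
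\end{proof}

If $h\in C^{n-1,1}(T)$, these formulas define $\psi^{(j)}\in W^{n-j,\infty}(\Omega)$ for $j\le n$. Each is a polynomial in $y$, and (\ref{affine}) holds almost everywhere through order $n$.

\subsection{Growth of the corrections}

For either solution of (\ref{wrec}), put
\[
\langle w\rangle_n=\|d_n\|+2\|S_m^2w_{n-2}\|+\|S_m^4w_{n-4}\|.
\]
This number bounds $\|w_n\|$ and the norm of (\ref{waff}). The slope of an affine function is at most $\sqrt{12}$ times its $L^2(0,1)$ norm. Hence (\ref{hyp}) implies $|w_n'(x)|\le\sqrt{12}\,\sigma^{-n}\langle w\rangle_n$.

Let $\alpha_n=\max_{|V|=1}\langle A\rangle_n$ and $\beta_n=\langle B\rangle_n/\sqrt{12}$, so that $\beta_0=1$. Define $q_0=1/2$ and, for $n\ge2$,
\begin{equation}\label{qrec}
q_n=\frac{\alpha_n}{\sqrt{12}}+\sum_{j<n}q_j\beta_{n-j},\qquad
\Lambda_n=\alpha_n+\sqrt{12}\sum_{j\le n}q_j\beta_{n-j}=2\sqrt{12}\,q_n.
\end{equation}
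These numbers depend only on $n$ and $K$. Assume (\ref{hyp}). Starting from $Q^{(0)}=(V_0+V_1)I_2/(2I_3)$, induction in (\ref{Qform}) gives $|Q^{(j)}|\le q_j|V|\sigma^{-j}I_2/I_3$ for $j\le n$. We insert this in (\ref{psiform}) and use (\ref{eval}) and $I_2^2\le I_1I_3$. The result is
\begin{equation}\label{coef}
\max\big(\|\psi^{(n)}_{yy}\|_0,\ 2\|\psi^{(n-2)}_{xx}\|_0\big)\le\Lambda_n\sqrt{I_1}\,|V|\,\sigma^{-n}\qquad(n\ge2).
\end{equation}
In the same way, $\|\psi^{(0)}_{yy}\|_0\le4\sqrt{I_1}|V|$.

\begin{theorem}\label{growth}
{\rm(a)} If $K=1$, then $\Lambda_n\le\frac{15}{2}(n+2)!$.

{\rm(b)} If $K\ge1$ and $0<\mu<\lambda_*$, then $\Lambda_n\le C(K,\mu)\,n!\,\mu^{-n}$.
\end{theorem}

\begin{proof}
(a) Put $b_n=(n+2)!/2$ and $c=4/\pi^2$. By (\ref{Dnorm}), the norm of $S_m$ on $\mathcal E_r$ is at most $\frac2\pi(r+1)+1\le\frac2\pi(r+3)$. Thus $S_m^2$ has norm at most $cb_n/b_{n-2}$ on $\mathcal E_{n-2}$. We have $2c<0.82$ and $2c+c^2<0.975$, so induction gives $\beta_n\le b_n$. For $A_n$, the data satisfy $\|d_0\|\le2|V|$ and $\|d_n\|\le|V|$ for $n\ge2$. Since $1+0.82\cdot2b_2\le2b_2$, and $1+0.975\cdot2b_n\le2b_n$ for $n\ge4$, we also get $\alpha_n\le2b_n$.

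The sequence $b_n$ is log-convex, so for $n\ge2$,
\[
\sum_{0<j<n}b_jb_{n-j}\le\Big(\frac n2-1\Big)b_2b_{n-2}=\frac{6(n-2)}{(n+1)(n+2)}\,b_n\le\frac{b_n}2.
\]
Induction in (\ref{qrec}) now gives $q_n\le(1+2/\sqrt3)b_n$. Hence $\Lambda_n\le(8+4\sqrt3)b_n\le15b_n$.

(b) The principal part of (\ref{wrec}) is described by the operators
\[
\mathcal L(\xi)=I+\Pi^\perp(2\xi^2\VV^2+\xi^4\VV^4)\quad\text{on }L^2(0,1),\qquad\xi\in\mathbb C.
\]
Suppose $\xi\ne0$ and $\mathcal L(\xi)f=0$. Then $\Pi f=0$, so $\varphi=\VV^2f$ vanishes with its derivative at both endpoints. It also solves $(\partial_\eta^2+\xi^2)^2\varphi=0$. The conditions at $0$ make $\varphi$ a combination of $\eta\sin\xi\eta$ and $\sin\xi\eta-\xi\eta\cos\xi\eta$. The conditions at $1$ then have determinant $\xi^2-\sin^2\xi$. By the Fredholm alternative, $\mathcal L(\xi)$ is invertible for $|\xi|<\lambda_*$. Its inverse is holomorphic there:
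\[
\mathcal L(\xi)^{-1}=\sum_r\mathcal G_r\xi^r,\qquad C_\mu:=\sum_r\|\mathcal G_r\|\mu^r<\infty.
\]

For a large integer $N$, consider the Banach space of sequences $w_r\in\mathcal E_r$, $r\ge0$, with norm $\sum_r\|w_r\|\mu^r/(r+N)!$. By (\ref{Dnorm}), $D$ has norm at most $\mu$ on this space, and multiplication by $\tau_1$ has norm at most $K\mu/(N+1)$. Operators in $\eta$ commute with $D$. Hence $\mathcal L(D)$ has the inverse $\sum\mathcal G_rD^r$, whose norm is at most $C_\mu$ for every $N$.

The operator $I+\Pi^\perp(2S_m^2+S_m^4)$ differs from $\mathcal L(D)$ by $O(1/N)$ in norm. It is therefore invertible for some $N=N(K,\mu)$. The data $(d_n)$, extended by zero to odd indices, lie in the space because they grow at most geometrically. Since (\ref{wrec}) has only one solution, $A$ and $B$ lie in the space too, as do their images under powers of $S_m$. Thus $\alpha_n+\beta_n\le C(n+N)!\,\mu^{-n}$. Applying this with a slightly larger $\mu$ gives $\alpha_n+\beta_n\le Cn!\,\mu^{-n}$.

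Finally, $\tilde q_n=q_n\mu^n/n!$ satisfies
\[
\tilde q_n\le C+C\sum_{0<j<n}\binom nj^{-1}\tilde q_j.
\]
Since $\sum_{0<j<n}\binom nj^{-1}\to0$, the sequence $\tilde q_n$ is bounded.
\end{proof}

\section{Error analysis}

In this section $n=2k+2$, $h\in C^{n-1,1}(T)$, and $\kappa:=\veps/\sigma_0\le1$. We omit the superscript $(2k)$ on the errors when no confusion can arise.

\subsection{Truncation error equation}

If $\phi\in\Psi$, then $\phi_x,\phi_y\in H_0^1(\Omega)$. Integration by parts and density give
\[
\int_\Omega\chi_{xx}\phi_{yy}=\int_\Omega\chi_{xy}\phi_{xy}=\int_\Omega\chi_{yy}\phi_{xx}\qquad(\chi\in H^2(\Omega)).
\]
For $j\le n$, apply this to $\psi^{(j-2)}$ and to the second $y$-antiderivative of $\psi^{(j-4)}_{xx}$. We obtain
\begin{multline*}
\int_\Omega\psi^{(j)}_{yy}\phi_{yy}+2\psi^{(j-2)}_{xy}\phi_{xy}+\psi^{(j-4)}_{xx}\phi_{xx}\\
=\int_\Omega\big(\psi^{(j)}_{yy}+2S^2\psi^{(j-2)}_{yy}+S^4\psi^{(j-4)}_{yy}\big)\phi_{yy}
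=-\phi|_{\Gamma_1}\int_0^1\psi^{(j)}_{yyy}(x,0)\,dx=0,
\end{multline*}
by (\ref{affine}) and (\ref{rec}). Multiplying by $\veps^j$ and summing yields
\begin{equation}\label{resid}
a_\veps(\psi_\err,\phi)=\veps^n\int_\Omega\psi^{(n)}_{yy}\phi_{yy}-\veps^2\psi^{(n-2)}_{xx}\phi_{xx}\qquad(\phi\in\Psi).
\end{equation}
This form of the residual is mentioned in \cite[\S4.3]{W}. Let $\mathcal R$ be its norm as a functional on $(\Psi,|\cdot|_{2,\veps})$.

The error has the boundary values of an element of $\Psi$, except that on $\Gamma_1$,
\[
\partial_y\psi_\err=\gamma:=V_1\Big[(1+\veps^2h_x^2)^{-1/2}-\sum_{\ell=0}^k\tbinom{-1/2}{\ell}(\veps h_x)^{2\ell}\Big].
\]
Put $\gamma_0=\|\gamma\|_\infty$ and $\gamma_1=\veps\|D\gamma\|_\infty$. Taylor's theorem for $(1+t)^{-1/2}$ on $t\ge0$ gives
\begin{equation}\label{gam}
\gamma_0\le\tfrac12|V_1|\,\|\veps h_x\|_\infty^n,\qquad
\gamma_1\le\tfrac n2|V_1|\,\|\veps h_x\|_\infty^{n-1}\|\veps^2hh_{xx}\|_\infty.
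\end{equation}
The moment $I_3$ enters (\ref{old}) through the extension of $\gamma$ into $\Omega$. We avoid it by averaging $\gamma$ over a distance proportional to the local gap.

\begin{lemma}\label{lift}
There is $\chi\in H^2(\Omega)$ with $\psi_\err-\chi\in\Psi$ and
\[
|\chi|_{2,\veps}\le\sqrt{I_1}\,\big[(4+5\kappa^2)\gamma_0+(1+(1+\kappa)^2)\gamma_1\big].
\]
\end{lemma}

\begin{proof}
Regard $\gamma$ as a periodic Lipschitz function of $s$, and set
\[
\chi=hz,\qquad z=-\eta^2\Theta,\qquad
\Theta(s,\eta)=\frac1{2\veps}\int_{s-\veps(1-\eta)}^{s+\veps(1-\eta)}\gamma(s')\,ds'.
\]
Then $\chi=0$ on both walls, $\chi_y=0$ on $\Gamma_0$, and $\chi_y=\gamma$ on $\Gamma_1$. We have
\[
|\Theta|\le(1-\eta)\gamma_0,\qquad|\Theta_\eta|\le\gamma_0,\qquad|\veps D\Theta|\le(1-\eta)\gamma_1,
\]
while $\Theta_{\eta\eta}$, $\veps D\Theta_\eta$, and $\veps^2D^2\Theta$ are bounded by $\gamma_1$. It follows that
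\begin{gather*}
|z_{\eta\eta}|\le4\gamma_0+\gamma_1,\qquad|z-\eta z_\eta|\le\gamma_0,\\
|\veps Dz_\eta|\le\gamma_1,\qquad|\veps^2D^2z|\le\gamma_1,\qquad|\veps D(z-2\eta z_\eta)|\le2\gamma_1.
\end{gather*}
By the chain rule,
\begin{gather*}
h\chi_{yy}=z_{\eta\eta},\qquad h\chi_{xy}=Dz_\eta-\tau_1\eta z_{\eta\eta},\\
h\chi_{xx}=D^2z+\tau_1D(z-2\eta z_\eta)+\tau_2(z-\eta z_\eta)+\tau_1^2\eta^2z_{\eta\eta}.
\end{gather*}
Since $|\veps\tau_1|\le\kappa$ and $|\veps^2\tau_2|\le\kappa^2$, we find
\[
|\veps h\chi_{xy}|\le4\kappa\gamma_0+(1+\kappa)\gamma_1,\qquad
|\veps^2h\chi_{xx}|\le5\kappa^2\gamma_0+(1+\kappa)^2\gamma_1.
\]
The triangle inequality and $\int_\Omega h^{-2}=I_1$ finish the proof.
\end{proof}

\subsection{Error estimates}

The $a_\veps$-orthogonal projection of $\psi_\err$ onto $\Psi$ has norm $\mathcal R$. The distance from $\psi_\err$ to $\Psi$ is at most $|\chi|_{2,\veps}$. Hence $|\psi_\err|_{2,\veps}\le\mathcal R+|\chi|_{2,\veps}$.

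Both $\psi_\err$ and its gradient vanish on $\Gamma_0$. Poincar\'e's inequality in $y$ therefore gives $\|\psi_\err\|_{2,\veps}^2\le(1+\frac12+\frac14)|\psi_\err|_{2,\veps}^2$. Also,
\[
\omega_\err=-(\partial_y^2+\veps^2\partial_x^2)\psi_\err-\veps^n\psi^{(n-2)}_{xx}.
\]
Consequently,
\begin{equation}\label{basic}
\mathcal N_k:=\max\big(\|\psi_\err\|_{2,\veps},\|\omega_\err\|_0\big)
\le\sqrt2\,\mathcal R+\sqrt2\,|\chi|_{2,\veps}+\veps^n\|\psi^{(n-2)}_{xx}\|_0.
\end{equation}

Now assume (\ref{hyp}), so that $\kappa\le K\veps/\sigma$. By (\ref{resid}) and (\ref{coef}),
\[
\mathcal R\le\tfrac{\sqrt5}{2}\Lambda_n\sqrt{I_1}\,|V|(\veps/\sigma)^n.
\]
By (\ref{gam}) and Lemma~\ref{lift}, $|\chi|_{2,\veps}\le\frac12(9+5n)\sqrt{I_1}|V|\kappa^n$. Since $\sqrt{5/2}+1/2<2.1$ and $(9+5n)/\sqrt2\le7n$, we conclude that
\begin{equation}\label{general}
\mathcal N_k\le(2.1\Lambda_n+7nK^n)\sqrt{I_1}\,|V|\,(\veps/\sigma)^n.
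\end{equation}

\subsection{Flux, velocity, and pressure}

The definitions give $\|\mathbf u_\err\|_{1,\veps}\le\|\psi_\err\|_{2,\veps}$. For almost every $x$ we have $Q_\err=\int_0^h(h-y)\,\partial_y^2\psi_\err\,dy$, and so
\[
3h^{-3}Q_\err^2\le\int_0^h(\partial_y^2\psi_\err)^2\,dy.
\]
Integration in $x$ shows that $\sqrt{3I_3}\,|Q_\err|\le\mathcal N_k$.

The pressure requires one more functional of the wall:
\[
J=\min_{x_0}\int_{x_0-1/2}^{x_0+1/2}\frac1{h(x)^3}\Big|\int_{x_0}^xh\Big|\,dx\ \le\ \frac{I_3}2.
\]
The proof below separates a one-dimensional problem from local problems on cells, as is customary for slender domains; see \cite{S} and its references.

\begin{lemma}\label{press}
Let $0<L\le\sigma_0$. Suppose $p,f,g\in L^2(\Omega)$ satisfy $\int_\Omega p=0$, $p_x=f_y$, and $p_y=g_x$. Then, with an absolute constant $C$,
\[
\|p\|_0\le C(\sqrt J+L)\big(\|f\|_0+L^{-2}\|g\|_0\big).
\]
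\end{lemma}

\begin{proof}
It suffices to find $(u,v)\in H_0^1(\Omega)^2$ with
\begin{equation}\label{bog}
u_x+v_y=p,\qquad\|u_y\|_0+L^2\|v_x\|_0\le C(\sqrt J+L)\|p\|_0,
\end{equation}
because then $\|p\|_0^2=\int_\Omega fu_y+gv_x$.

Take $x_0$ as in the definition of $J$, and let $F(x)=\int_{x_0}^x\int_0^hp\,dy\,dx'$. This function is periodic. By the Cauchy--Schwarz inequality,
\[
\int_0^1F^2h^{-3}\,dx\le J\|p\|_0^2,\qquad\int_0^1F_x^2h^{-1}\,dx\le\|p\|_0^2.
\]
The field $u_1=6F\eta(1-\eta)/h$, $v_1=\eta h_xu_1$ vanishes on the walls and has divergence $6F_x\eta(1-\eta)/h$. It obeys the estimate in (\ref{bog}), since
\[
|\partial_yu_1|\le\frac{6|F|}{h^2},\qquad
|\partial_xv_1|\le C\Big(\frac{|F_x|}{Lh}+\frac{|F|}{L^2h^2}\Big).
\]
The remainder $q=p-6F_x\eta(1-\eta)/h$ has zero integral on almost every vertical segment, and $\|q\|_0\le C\|p\|_0$.

One period has length $I_1$ in the coordinate $s$. Choose positive integers $N,N'$ with $L/2\le NI_1/N'\le L$, and cut $N$ periods into $N'$ cells of equal $s$-length. Let $x_*$ be the left end of a cell and $h_*=h(x_*)$. Since $|D\log h|\le1/L$, the variables $X=(x-x_*)/(Lh_*)$, $Y=y/h_*$ map the cell onto $\{0<X<b,\ 0<Y<H(X)\}$, where
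\[
(2e)^{-1}\le b\le e,\qquad e^{-1}\le H\le e,\qquad|H'|\le1,\qquad|H''|\le e.
\]

On the unit square, the divergence has a bounded right inverse from mean-zero $L^2$ functions to $H_0^1$ fields \cite[\S III.3]{G}. The map $(X,Y)\mapsto(X/b,Y/H)$ and its inverse have uniformly bounded $C^{1,1}$ norms. The Piola transform therefore gives an $H_0^1$ solution of $U_X+W_Y=q$ on the rescaled cell, with an absolute bound. The field $u_2=Lh_*U$, $v_2=h_*W$ has divergence $q$ in the original variables, and on the cell
\[
\|\partial_yu_2\|_0+L^2\|\partial_xv_2\|_0\le CL\|q\|_0.
\]
Join these fields to obtain one of period $N$, and average its $N$ integer translates. The average has period one and satisfies the same bound on $\Omega$. Adding it to $(u_1,v_1)$ proves (\ref{bog}).
\end{proof}

By (\ref{stokes}), the lemma applies to $p_\err^{(2k)}$ with $f=-\omega_\err^{(2k)}$ and $g=\veps^2\omega_\err^{(2k-2)}$, where $\omega_\err^{(-2)}$ means $\omega$. Setting $\mathcal N_{-1}=\|\omega\|_0$, we get
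\begin{equation}\label{pgen}
\|p_\err^{(2k)}\|_0\le C(\sqrt J+L)\big(\mathcal N_k+(\veps/L)^2\mathcal N_{k-1}\big)\qquad(0<L\le\sigma_0).
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
There are an absolute constant $C$ and universal constants $M_k$, with
\[
M_k\le17\,(2k+4)!,\qquad
\limsup_{k\to\infty}\Big(\frac{M_k}{(2k+2)!}\Big)^{1/(2k+2)}\le\frac1{\lambda_*},
\]
for which the following holds. Let $k\ge0$, $h\in C^{2k+1,1}(T)$, $0<h\le1$, and $0<\veps\le\sigma_0$. Put
\[
E_k=M_k\sqrt{I_1}\,(|V_0|+|V_1|)\Big(\frac{\veps}{\sigma_k}\Big)^{2k+2}.
\]
Then
\begin{gather*}
\|\psi_\err^{(2k)}\|_{2,\veps}\le E_k,\qquad
\|\mathbf u_\err^{(2k)}\|_{1,\veps}\le E_k,\qquad
\|\omega_\err^{(2k)}\|_0\le E_k,\\
|Q_\err^{(2k)}|\le\frac{E_k}{\sqrt{3I_3}},\qquad
\|p_\err^{(2k)}\|_0\le C(\sqrt J+\sigma_k)E_k.
\end{gather*}
\end{theorem}

\begin{proof}
Take $K=1$, $\sigma=\sigma_k$, and $M_k=\max_{2\le j\le2k+2}(2.1\Lambda_j+7j)$. Theorem~\ref{growth} gives the bounds on $M_k$, and (\ref{general}) gives $\mathcal N_k\le E_k$. Only the pressure remains, for which we take $L=\sigma_k$ in (\ref{pgen}). If $k\ge1$, then $(\veps/\sigma_k)^2\mathcal N_{k-1}\le E_k$, because $M_k$ is nondecreasing and $\sigma_k$ is nonincreasing. If $k=0$, we use
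\[
\mathcal N_{-1}\le\|\psi^{(0)}_{yy}\|_0+E_0\le2M_0\sqrt{I_1}\,|V|.
\]
\end{proof}

The factor $\sqrt J+\sigma_k$ is at most a constant times $h_0^{-3/2}(r_k+r_k^{-1})^2$, the corresponding factor in \cite{W}. It can be much smaller; see Example~\ref{sine}.

\begin{corollary}\label{table}
For $0\le k\le25$ and $\veps\le r_0/3$, the constants $\rho_k$ of {\rm\cite{W}} satisfy
\[
\mathcal N_k\le\sqrt{I_1}\,|V|\Big(\frac{\veps}{\rho_kr_k}\Big)^{2k+2}.
\]
\end{corollary}

\begin{proof}
Put $a=\|\psi^{(n-2)}_{xx}\|_0$ and $b=\|h^2\psi^{(n-4)}_{xxxx}\|_0$. The estimates of \cite[\S4.4]{W}, together with the definition and table of $\rho_k$ given there, show that
\[
\mathcal R\le\veps^n(\tfrac52a+\tfrac35b),\qquad
5a+b\le\sqrt{I_1}\,r_k^{-n}\big(|V|\rho_k^{-n}-\tfrac{15}2|V_1|\big),\qquad\rho_k<\tfrac13.
\]
The first and last terms on the right of (\ref{basic}) thus total at most $0.91\veps^n(5a+b)$. We have $\kappa<1/2$ and $\gamma_1\le\frac n3|V_1|(\veps/r_0)^n$, so Lemma~\ref{lift} gives
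\[
\sqrt2\,|\chi|_{2,\veps}\le(3.72+1.54n)\sqrt{I_1}\,|V_1|(\veps/r_k)^n.
\]
To finish, note that $3.72+1.54n\le0.91\cdot\frac{15}2+0.09\cdot3^n$ for every even $n\ge2$.
\end{proof}

\subsection{Analytic walls}

Suppose $h_x$, as a function of $s$, is holomorphic and bounded by $B$ in $|\Imag s|<\sigma$. Cauchy's estimate gives (\ref{hyp}) for all $\ell$, with $K=\max(1,B\sigma)$. Every positive, real analytic, periodic $h$ has this property for some $\sigma>0$.

\begin{theorem}\label{expo}
Suppose (\ref{hyp}) holds for all $\ell$. Let $0<\mu<\lambda_*$ and $0<\veps\le\sigma/K$, and let $2k+2$ be the least even integer not smaller than $\mu\sigma/\veps$. Then
\[
\mathcal N_k+\frac{\|p_\err^{(2k)}\|_0}{\sqrt J+\sigma}\le C(K,\mu)\sqrt{I_1}\,|V|\,e^{-\mu\sigma/\veps}.
\]
\end{theorem}

\begin{proof}
Fix $\mu'\in(\mu,\lambda_*)$ and put $X=\mu\sigma/\veps$, so that $\mu\le X\le n<X+2$. Note that $\sigma/K\le\sigma_0$. Apply (\ref{general}), Theorem~\ref{growth}(b) with $\mu'$, and (\ref{pgen}) with $L=\sigma/K$. The left side is then at most $C\sqrt{I_1}|V|\,n!\,X^{-n}(\mu/\mu')^n$. By Stirling's formula, $n!X^{-n}\le C\sqrt n\,e^{-X}$. Finally, $\sqrt n(\mu/\mu')^n$ is bounded.
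\end{proof}

\begin{example}\label{sine}\upshape
The test walls in \cite{W} are $h=\frac{1+a}2+\frac{1-a}2\sin2\pi x$, with minimum gap $a\in(0,1)$. For a suitable origin of $s$,
\[
\frac ah=\frac{1+a}2-\frac{1-a}2\cos(2\pi\sqrt a\,s).
\]
Since $h_x=D\log h$, any $\sigma<\operatorname{artanh}(\sqrt a)/(\pi\sqrt a)$ is admissible. For $a=1/5$, the resulting error is $O(e^{-1.63/\veps})$.

To estimate $J$, place $x_0$ at the minimum and put $t=|x-x_0|\le1/2$. Then $|\int_{x_0}^xh|\le th(x)$ and $h\ge a+4(1-a)t^2$. Hence $J\le1/(4a(1-a))$, and $\sqrt J=O(a^{-1/2})$ as the gap closes.
\end{example}

\section{Lower bounds}

\subsection{Sharpness of the constants}

\begin{theorem}\label{sharp}
If the stream function estimate of Theorem~\ref{main} holds with some universal constants $M_k$, then $M_k\ge c\,(2k+1)!\,\lambda_*^{-2k-2}$ for all large $k$. Here $c>0$ is absolute.
\end{theorem}

\begin{proof}
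Let $n=2k+2$. For smooth $h$, Theorem~\ref{main} at the next order shows that $\veps^{-n}\partial_y^2\psi_\err^{(2k)}\to\psi^{(n)}_{yy}$ in $L^2$ as $\veps\to0$. Hence
\begin{equation}\label{nec}
\|\psi^{(n)}_{yy}\|_0\le M_k\sqrt{I_1}\,|V|\,\sigma_k^{-n}.
\end{equation}
Take $V_0=1$, $V_1=0$, and $h=\frac12(1+\delta\cos2\pi x)$. At $\delta=0$ we have $\psi^{(0)}=y-y^2$, and the corrections vanish. Differentiating (\ref{rec}) in $\delta$ shows that, as a formal series,
\[
\sum_n\veps^n\partial_\delta\psi^{(n)}\big|_{\delta=0}=\tfrac12\Phi(2y,i\pi\veps)\cos2\pi x.
\]
Here $\Phi(\eta,\xi)=\sum_n\Phi_n(\eta)\xi^n$ solves $(\partial_\eta^2+\xi^2)^2\Phi=0$, with $\Phi=\Phi_\eta=0$ at $\eta=0$ and $\Phi=0$, $\Phi_\eta=1$ at $\eta=1$. As $\delta\downarrow0$,
\[
\|\psi^{(n)}_{yy}\|_0=\delta\pi^n\|\Phi_n''\|_{L^2}+o(\delta),\qquad
\sigma_k^{-n}=\frac{\delta\pi^n}{(n-1)!}+o(\delta),\qquad I_1\to2.
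\]
Thus (\ref{nec}) gives $M_k\ge(n-1)!\,\|\Phi_n''\|_{L^2}/\sqrt2$.

Explicitly,
\[
\Phi=\frac{(\sin\xi\eta-\xi\eta\cos\xi\eta)\sin\xi-(\sin\xi-\xi\cos\xi)\,\eta\sin\xi\eta}{\xi^2-\sin^2\xi}.
\]
This is even in $\xi$ and regular at $\xi=0$. At a nonzero root $\lambda$ of the denominator we have $\sin\lambda\ne0$, hence $\cos\lambda\ne\pm1$. So the root is simple, and the numerator is not identically zero in $\eta$. Let $\pm\lambda_1,\dots,\pm\lambda_r$ be the roots of modulus $\lambda_*$. Subtracting the corresponding poles gives, for even $n$,
\[
\Phi_n''=\sum_{l=1}^r\lambda_l^{-n}\varphi_l+o(\lambda_*^{-n})\quad\text{in }L^2(0,1),
\]
where $\varphi_l\ne0$ and $(\partial_\eta^2+\lambda_l^2)^2\varphi_l=0$. The numbers $\lambda_l^2$ are distinct, so the $\varphi_l$ are linearly independent. Therefore $\|\Phi_n''\|_{L^2}\ge c\lambda_*^{-n}$ for all large even $n$.
\end{proof}

\begin{remark}\upshape
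The factor $\sqrt J$ cannot be replaced by a smaller power of $J$, even for $k=0$. Take $V_0=-V_1=1$ and $h=N^{-1}(1+\frac12m(x)\sin2\pi Nx)$, where $m\not\equiv0$ is smooth, $0\le m\le1$, and $m=0$ on $[\frac12,1]$. As $N\to\infty$, we have $\sigma_0\asymp1$, $I_1\asymp N$, and $J\asymp N^2$. Formula (\ref{Qform}) gives $Q^{(0)}=0$ and, since $A_2'=2hh_{xx}-h_x^2$,
\[
Q^{(2)}=\frac1{12I_3}\int_0^1\frac{h_x^2}{h^2}\,dx\asymp N^{-1}.
\]
In the flat half of the channel, $p^{(2)}_x=-12N^3Q^{(2)}$. Hence
\[
\lim_{\veps\to0}\veps^{-2}\|p_\err^{(0)}\|_0=\|p^{(2)}\|_0\ge cN^{3/2}\asymp\sqrt{JI_1}.
\]
In particular, the comparable size of the pressure and vorticity errors observed in \cite[\S5]{W} does not hold for all geometries.
\end{remark}

\subsection{Divergence of the expansion}

Theorem~\ref{sharp} concerns uniform constants and does not exclude convergence for a given wall. We now treat individual walls.

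\begin{theorem}\label{div}
Let $h$ be a nonconstant trigonometric polynomial with $0<h\le1$, and let $(V_0,V_1)\ne(0,0)$. For every nonempty open set $\mathcal O\subset\Omega$,
\[
0<\limsup_{n\to\infty}\Big(\frac{\|\psi^{(n)}\|_{L^2(\mathcal O)}}{n!}\Big)^{1/n}<\infty.
\]
In particular, $\sum\veps^n\psi^{(n)}$ diverges in $L^2(\mathcal O)$ for every $\veps\ne0$.
\end{theorem}

The proof isolates the highest Fourier mode at each order, much as one passes from the standard map to the semistandard map \cite{GP}. This reduces every such wall to the single profile $h=e^x$, which we study first.

Let $P_n(\eta)$ be $A_n$ with all $\tau_\ell$ set equal to $1$. For $h=e^x$ we have $\tau_\ell=e^{\ell x}$, so $A_n=e^{nx}P_n(\eta)$. Put $\zeta=e^x$ and consider
\[
\phi=\sum_n(-1)^{n/2}\zeta^{n+1}(\VV^2P_n)(y/\zeta).
\]
This is the expansion of $\psi-V_0y$ for zero flux and $\veps=i$. We treat it as a formal series graded by total degree in $(\zeta,y)$. The proof of Theorem~\ref{struc} is local in $x$, apart from the determination of the flux. It shows that $(\partial_y^2-\partial_x^2)^2\phi=0$, with $\partial_x=\zeta\partial_\zeta$, and that $\phi=\phi_y=0$ at $y=0$. At $y=\zeta$ it gives $\phi=-V_0\zeta$ and $\phi_y=V_1(1-\zeta^2)^{-1/2}-V_0$. Differentiating the first of these along the wall, we obtain
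\begin{equation}\label{horn}
(\partial_y\mp\partial_x)\phi\big|_{y=\zeta}=V_1\frac{1\pm\zeta}{\sqrt{1-\zeta^2}}-V_0.
\end{equation}

Since $\deg P_n\le n+1$, we can regroup the series as $\phi=\sum_{m\ge-2}\zeta^m\varphi_m(y)$. Each $\varphi_m$ solves $(\partial_y^2-m^2)^2\varphi_m=0$ with $\varphi_m(0)=\varphi_m'(0)=0$. Only odd total degrees occur in $\phi$, so $\varphi_m''(0)=0$ for even $m$ and $\varphi_m'''(0)=0$ for odd $m$. Thus $\varphi_0=\beta y^3$ for some constant $\beta$. For $m\ne0$,
\[
\varphi_m=f_m\Big(ye^{my}-\frac{\sinh my}m\Big)+g_m\Big(ye^{-my}-\frac{\sinh my}m\Big),
\]
where $\varphi_m''(0)=2m(f_m-g_m)$ and $\varphi_m'''(0)=2m^2(f_m+g_m)$. It follows that $g_m=(-1)^mf_m$ and
\begin{equation}\label{fm}
4|mf_m|=|P_{m+1}(0)|\quad(m\text{ odd}),\qquad
4m^2|f_m|=|P'_{m+2}(0)|\quad(m\ne0\text{ even}).
\end{equation}
From $P_0$ we find $f_{-1}=V_0+\frac12V_1$ and $f_{-2}=\frac38(V_0+V_1)$. These are not both zero.

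Define the formal Laurent series
\[
F(Z)=\sum_{m\ge-2,\ m\ne0}f_mZ^m,\qquad G(Z)=F(-Z),
\]
and let a dot denote $Z\,d/dZ$. A direct computation gives
\begin{align*}
\varphi_m'-m\varphi_m&=f_m(e^{my}-e^{-my})-2my\,g_me^{-my},\\
\varphi_m'+m\varphi_m&=g_m(e^{-my}-e^{my})+2my\,f_me^{my}.
\end{align*}
With $Z=\zeta e^\zeta$ and $W=\zeta e^{-\zeta}$, the conditions (\ref{horn}) become
\begin{align}
F(Z)&=F(W)+2\zeta\dot G(W)+c(\zeta),\label{F}\\
G(Z)&=G(W)+2\zeta\dot F(Z)-c(-\zeta),\label{G}
\end{align}
where $c(\zeta)=V_1(1+\zeta)(1-\zeta^2)^{-1/2}-V_0-3\beta\zeta^2$.

We show that $F$ diverges by using these equations to continue it analytically. Such arguments are classical in iteration theory \cite{B}.

\begin{lemma}\label{zero}
The series $F$ has radius of convergence zero.
\end{lemma}

\begin{proof}
Suppose the radius is $R>0$. Let $\zeta(Z)$ be the principal branch of the inverse of $\zeta e^\zeta$, which is holomorphic off $(-\infty,-1/e]$. If $\Real Z\ge0$ and $Z\ne0$, then $\arg Z=\arg\zeta+\Imag\zeta$, and the two summands have the same sign. Hence $\Real\zeta>0$ and $|\Imag\zeta|<\pi/2$. It follows that
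\[
|W|<|Z|,\qquad|W|\le(\Real\zeta+\pi/2)\,e^{-\Real\zeta}\le\pi/2.
\]
In this half-plane, $c(\pm\zeta(Z))$ are holomorphic off $[e,\infty)$.

Suppose $R<e$. Then (\ref{F}) continues $F$ across the closed semicircle $|Z|=R$, $\Real Z\ge0$, after which (\ref{G}) does the same for $G$. Since $G(Z)=F(-Z)$, the function $F$ has no singularity on $|Z|=R$, which is impossible. Thus $R\ge e>\pi/2$. Equations (\ref{F}) and (\ref{G}) now continue $F$ and $G$ along both halves of the imaginary axis, and the identity $G(Z)=F(-Z)$ persists.

Let $Z\to\pm i\infty$. Then $\Real\zeta\to\infty$, and $W\to0$ exponentially in $\zeta$. Let $\nu\in\{1,2\}$ be the order of the pole of $F$ at zero. Equation (\ref{F}) gives
\[
F(Z)\sim-2\nu g_{-\nu}\,\zeta W^{-\nu}.
\]
Next differentiate (\ref{F}), using $\dot\zeta=\zeta/(1+\zeta)$ and $\dot W=W(1-\zeta)/(1+\zeta)$. This gives $\dot F(Z)\sim\nu F(Z)$. By (\ref{G}), $G(Z)\sim2\nu\zeta F(Z)$. Therefore $|F(-Z)/F(Z)|\to\infty$ at both ends of the imaginary axis. This is a contradiction, since replacing $Z$ by $-Z$ inverts the ratio.
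\end{proof}

The next lemma, proved in the appendix, excludes every rate of growth between geometric and factorial.

\begin{lemma}\label{borel}
If $(|f_m|/m!)^{1/m}\to0$, then $F$ has a positive radius of convergence.
\end{lemma}

{\it Proof of Theorem}~\ref{div}. The upper bound follows from (\ref{coef}), Theorem~\ref{growth}(b), and Poincar\'e's inequality.

For the lower bound, let $\hat he^{2\pi iNx}$, $N\ge1$, be the highest mode of $h$, and put $b=2\pi iN\hat h\ne0$. By induction, $\tau_\ell$ has degree $\ell N$ and highest coefficient $b^\ell$. For $n\ge2$, Theorem~\ref{struc} gives
\begin{equation}\label{poly}
\psi^{(n)}(x,h(x)\eta)=h\,\VV^2A_n+\sum_{j\le n}Q^{(j)}\VV^2B_{n-j}.
\end{equation}
The sum on the right has degree at most $nN$ in $x$. So the Fourier coefficient of (\ref{poly}) at frequency $(n+1)N$ is exactly $\hat hb^n\VV^2P_n(\eta)$.

The function (\ref{poly}) is a trigonometric polynomial in $x$ and an algebraic polynomial in $\eta$, of degree $O(n)$ in each. For such functions, the $C^3$ norm on $T\times[0,1]$ is at most $C^n$ times the $L^2$ norm on any fixed subrectangle. This follows from the inequalities of Nikolskii, Remez, and Markov--Bernstein in each variable \cite{BE}. Hence
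\[
|P_n(0)|+|P_n'(0)|\le C_1^n\|\psi^{(n)}\|_{L^2(\mathcal O)},
\]
with $C_1$ depending on $h$ and $\mathcal O$. If the upper limit in the theorem were zero, (\ref{fm}) would give $(|f_m|/m!)^{1/m}\to0$. Lemmas~\ref{zero} and~\ref{borel} rule this out.\qquad$\Box$

\section{Discussion}

Let $\rho_k^{\rm opt}$ be the largest constant for which the estimate of Corollary~\ref{table} holds at order $2k$, now for any $k\ge0$. Theorem~\ref{main} and $\sigma_k\ge r_k/2$ bound it from below. The proof of Theorem~\ref{sharp}, in which $r_k^{-n}\sim\delta\pi^n/n!$, bounds it from above. Together they give
\[
\frac{2+o(1)}{e\lambda_*}\,k\ \le\ \frac1{\rho_k^{\rm opt}}\ \le\ \frac{4+o(1)}{e\lambda_*}\,k.
\]
Thus the $1/k$ decay observed in \cite{W} belongs to the problem and not to the method of estimation. The upper slope is $4/(e\lambda_*)\approx0.308$. For comparison, the tabulated values of $1/\rho_k$ have mean slope about $0.31$ between $k=15$ and $k=25$.

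Divergence is also generic among analytic walls. Fix $(V_0,V_1)\ne0$ and $\rho>0$, and consider the Banach space of real functions with $\sum_l|\hat h_l|e^{\rho|l|}<\infty$. Within the open set $0<h<1$, the walls satisfying $\|\psi^{(n)}\|_0\le N^{n+1}$ for all $n$ form a relatively closed set. By Theorem~\ref{div} this set has empty interior. So the walls for which the series has a positive radius of convergence form a meager set.

Several questions remain. We have not proved divergence for every nonconstant analytic wall, nor for the scalar series $\sum\veps^nQ^{(n)}$. We have not shown that the exponent $\lambda_*\sigma$ is optimal for a given wall. The constants $C$ and $C(K,\mu)$ in Theorems~\ref{main} and~\ref{expo} have not been evaluated numerically.

\appendix
\section{Proof of Lemma~\ref{borel}}

We turn (\ref{F})--(\ref{G}) into a Volterra equation for the Borel transform. This step and the kernel estimate follow the treatment of Fatou coordinates by Dudko and Sauzin \cite{DS}, which builds on work of \'Ecalle.

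Let $U(Z)$ be the column vector formed by the positive-power parts of $F$ and $G$, and put $\partial=Z^2\,d/dZ$. Then $2\zeta\dot G(W)=2e^\zeta(\partial G)(W)$ and $2\zeta\dot F(Z)=2e^{-\zeta}(\partial F)(Z)$. Apply $\partial$ to (\ref{F}) and substitute the result in (\ref{G}). Since $Z^2W'(Z)/W^2=1+O(Z)$, we obtain
\begin{equation}\label{sys}
U(Z)=\sum_{l=0}^2\mathsf A_l(Z)(\partial^lU)(W)+\mathsf c(Z).
\end{equation}
The matrices $\mathsf A_l$ are holomorphic at zero, and
\[
\mathsf M_0(\xi):=\sum_{l=0}^2\mathsf A_l(0)\xi^l=\begin{pmatrix}1&2\xi\\2\xi&1+4\xi^2\end{pmatrix}.
\]
The vector $\mathsf c$ collects the forcing and the polar parts, so it is meromorphic at zero. By (\ref{sys}) it contains only positive powers, so it is holomorphic and vanishes there.

We have $1/W=1/Z+2+b(Z)$, where $b=2\sinh(\zeta)/\zeta-2=O(Z^2)$. Define matrix polynomials $\mathsf M_m$ by
\[
e^{-\xi b(Z)}\sum_{l=0}^2\mathsf A_l(Z)\xi^l=\sum_{m\ge0}\mathsf M_m(\xi)Z^m.
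\]
The operator $-\partial$ is differentiation with respect to $1/Z$. Taylor's formula therefore turns (\ref{sys}) into the formal identity
\[
U=\sum_{m\ge0}Z^m\,\mathsf M_m(\partial)\,e^{-2\partial}U+\mathsf c.
\]
The Borel transform $Z^m\mapsto\xi^{m-1}/(m-1)!$ sends $\partial$ to multiplication by $\xi$ and products to convolutions. Hence
\begin{equation}\label{volt}
\big(I-e^{-2\xi}\mathsf M_0(\xi)\big)\hat U(\xi)=\hat{\mathsf c}(\xi)+\int_0^\xi\mathsf K(\xi-\xi',\xi')\,e^{-2\xi'}\hat U(\xi')\,d\xi',
\end{equation}
where $\mathsf K(u,\xi')=\sum_{m\ge1}\mathsf M_m(\xi')u^{m-1}/(m-1)!$.

Choose $\bar r>0$ so that $\mathsf A_l$, $\mathsf c$, and $b$ are holomorphic on $|Z|\le\bar r$, with $|b(Z)|\le|Z|$ there. For $0<r\le\bar r$, Cauchy's estimate gives
\[
|\mathsf K(u,\xi')|\le Cr^{-1}(1+|\xi'|)^2e^{r|\xi'|+|u|/r},\qquad
|\hat{\mathsf c}(\xi)|\le Ce^{|\xi|/r},
\]
with $C$ independent of $r$. By hypothesis $\hat U$ is entire, so (\ref{volt}) holds for all $\xi$ and along any path. We must show that $\hat U$ has exponential type. Since $G(Z)=F(-Z)$, we have $|\hat U(-\xi)|=|\hat U(\xi)|$, and it suffices to estimate $\hat U$ for $\Real\xi\ge0$.

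Let $\xi(t)$ be a path from the origin, parametrized by arclength, and set $Y(t)=e^{-t/r}|\hat U(\xi(t))|$. Write $\xi'=\xi(t')$ and $\Delta(\xi)=\|(I-e^{-2\xi}\mathsf M_0(\xi))^{-1}\|$. Wherever this inverse exists, (\ref{volt}) implies
\begin{equation}\label{gron}
Y(t)\le C\Delta(\xi(t))\Big(1+\frac1r\int_0^t(1+|\xi'|)^2e^{r|\xi'|-2\Real\xi'}Y(t')\,dt'\Big).
\end{equation}

{\it Growth on rays.} On a ray $\arg\xi=\vartheta$ with $|\vartheta|<\pi/2$, take $r=\min(\bar r,\cos\vartheta)$. The weight in (\ref{gron}) is then integrable. Also $\Delta\le2$ outside a bounded segment, on which $Y$ is bounded by continuity. Gronwall's inequality shows that $Y$ is bounded. Thus $\hat U$ grows at most exponentially on each ray off the imaginary axis.

{\it Finite order.} Let $R$ be a large integer multiple of $\pi$. Consider the two polygonal paths from $0$ to $\pm iR$, then to $R\pm iR$, then to $R$. We claim that on them
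\[
|\sinh\xi\pm\xi|\ge c_0e^{\Real\xi}\qquad(|\xi|\ge1),
\]
with $c_0>0$ independent of $R$. On the imaginary axis the left side is at least $1-\sin1$. At $\xi=a\pm iR$ we have $\sinh\xi=\pm\sinh a$, so it is at least $\max(\sinh a-a,\pi)$. On $\Real\xi=R$ it is at least $\sinh R-\sqrt2R$. This proves the claim. Since
\[
\det\big(I-e^{-2\xi}\mathsf M_0(\xi)\big)=4e^{-2\xi}(\sinh^2\xi-\xi^2),
\]
we get $\Delta\le CR^2$ on these paths for $|\xi|\ge1$.

Take $r=1/R$. As $\hat U$ is bounded on the unit disk, (\ref{gron}) gives
\[
Y(t)\le CR^2+CR^5\int_0^tY(t')\,dt'\qquad(0\le t\le3R).
\]
By Gronwall's inequality and symmetry, $|\hat U|\le\exp(CR^6)$ on the boundary of the square $|\Real\xi|,|\Imag\xi|\le R$. The maximum principle shows that $\hat U$ has order at most six.

Now cover the plane by finitely many sectors of opening less than $\pi/6$ whose edges avoid the imaginary axis. The function $\hat U$ grows at most exponentially on the edges. By the Phragm\'en--Lindel\"of theorem it does so in each sector, and hence has exponential type. Cauchy's estimate then gives $|f_m|\le C^m$ for $m\ge1$.\qquad$\Box$

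\begin{thebibliography}{99}

\bibitem{B} I. N. Baker, {\em Fractional iteration near a fixpoint of multiplier 1}, J. Austral. Math. Soc., 4 (1964), pp.~143--148.

\bibitem{BC} G. Bayada and M. Chambat, {\em The transition between the Stokes equations and the Reynolds equation: A mathematical proof}, Appl. Math. Optim., 14 (1986), pp.~73--93.

\bibitem{BRT} G. Bayada, J. M. Rodr\'iguez, and R. Taboada-V\'azquez, {\em Asymptotic justification of the Reynolds equation for a spherical bearing}, arXiv:2606.30148, 2026.

\bibitem{BE} P. Borwein and T. Erd\'elyi, {\em Polynomials and Polynomial Inequalities}, Springer, New York, 1995.

\bibitem{C} G. Cimatti, {\em How the Reynolds equation is related to the Stokes equations}, Appl. Math. Optim., 10 (1983), pp.~267--274.

\bibitem{DF} S. Dennis and T. G. Fai, {\em Comparison of extended lubrication theories for Stokes flow}, Proc. R. Soc. A, 482 (2026); arXiv:2510.02595.

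\bibitem{DS} A. Dudko and D. Sauzin, {\em The resurgent character of the Fatou coordinates of a simple parabolic germ}, arXiv:1307.8093, 2013.

\bibitem{G} G. P. Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, New York, 2011.

\bibitem{GP} J. M. Greene and I. C. Percival, {\em Hamiltonian maps in the complex plane}, Phys. D, 3 (1981), pp.~530--548.

\bibitem{HK} M. Hillairet and T. Kela\"{\i}, {\em Justification of lubrication approximation: An application to fluid/solid interactions}, arXiv:1506.04690, 2015.

\bibitem{KMS} V. Kamotski, K. Matthies, and V. P. Smyshlyaev, {\em Exponential homogenization of linear second order elliptic PDEs with periodic coefficients}, SIAM J. Math. Anal., 38 (2007), pp.~1565--1587.

\bibitem{N} S. A. Nazarov, {\em Asymptotic solution of the Navier--Stokes problem on the flow of a thin layer of fluid}, Siberian Math. J., 31 (1990), pp.~296--307.

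\bibitem{S} E. Sande, T. Koch, M. Kuchta, and K.-A. Mardal, {\em On a robust inf-sup condition for the Stokes problem in slender domains -- with application to preconditioning}, arXiv:2510.24590, 2025.

\bibitem{Sh} P. N. Shankar, {\em Slow Viscous Flows}, Imperial College Press, London, 2007.

\bibitem{T} B. Tavakol, G. Froehlicher, D. P. Holmes, and H. A. Stone, {\em Extended lubrication theory: Improved estimates of flow in channels with variable geometry}, Proc. R. Soc. A, 473 (2017); arXiv:1403.2343.

\bibitem{W} J. Wilkening, {\em Practical error estimates for Reynolds' lubrication approximation and its higher order corrections}, SIAM J. Math. Anal., 41 (2009), pp.~588--630; arXiv:0706.4103.

\bibitem{W2} J. Wilkening, {\em Inf-sup estimates for the Stokes problem in a periodic channel}, arXiv:0706.4082, 2007.

\end{thebibliography}
\end{document}
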